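# A sparse periodic orbit representation for the Quantum Baker Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that almost every eigenstate of the quantum baker map in dimension $D$ is, up to a vanishing error, a superposition of $D/(\log D)^{2-o(1)}$ scar functions. These are built on orbits of period $O(\log D)$ and propagated for the Ehrenfest time. The count is smaller, by nearly a factor $\log D$, than the ratio of the Heisenberg time to the Ehrenfest time. For period $L$ and propagation time $t$ it becomes $1+D/(L(1+t))$, up to powers of $\log\log D$, and this law is optimal for the class of states treated. On longer orbits a single unpropagated mode approximates the eigenstate, and the average participation ratio tends to one.

## I. Introduction

A periodic orbit description of a chaotic eigenfunction is useful when few terms carry almost all of its norm. For the quantum baker map (QBM), Ermann and Saraceno [1] built periodic orbit modes (POM) and scar functions on orbits of period up to about $\log_2D$. Their numerical participation ratios were well below the random matrix value, and improved on those of the Hadamard and essential baker bases [2]. They still appeared to grow linearly with $D$.

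The scale expected in such constructions comes from Vergini's theory of short periodic orbits [3]. Revuelta, Vergini, Benito and Borondo [4] found numerically that an eigenfunction is reconstructed from about $t_H/t_E$ scar functions, where $t_H$ and $t_E$ are the Heisenberg and Ehrenfest times. For the QBM this is $D/\log_2D$. It is also the number of levels in a window of width of order $1/t_E$, and Shou [5] proved the Weyl law for the Balazs–Voros map in windows slightly wider than this. More recently, Montes, Borondo and Carlo [6] compared scar functions with learned sparse dictionaries at $D=242$.

Here we go below the scale $t_H/t_E$. Write $n=\log_2D$. For all but $D^{19/20}$ eigenstates we show that

$$K\le(\ln n)^{18}\Big(1+\frac{D}{L(1+t)}\Big)$$

scar functions of period at most $L$ suffice, for any $L\ge C_0n$ and any propagation time $t\le n$. With $L=C_0n$ and $t=n$ this is $t_H/t_E^{2-o(1)}$. The gain comes from the choice of orbits: their digits can steer the classical phases so that the wave packets along an orbit add coherently on a prescribed state.

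Several ingredients are known. The map extended by its action phase is the prequantum map studied by Faure [7]. Gaussian propagation under the QBM was treated in [8], and the spectral envelope used below is Heller's [9]. We also use Riesz products, Maurey's method of approximating a mean by a sample, and iterated truncation in the spirit of [10]. For random dictionaries, a gain by the logarithm of the dictionary size is known from source coding [11]. Our contribution is to obtain that gain from the deterministic family of scar functions.

Section II fixes the dynamics and section III constructs the orbits. Section IV proves the bound on $K$ and its optimality. Section V treats a single homoclinic POM. Two exponential sum estimates are proved in Appendix A.

## II. Classical and Quantum Evolution

Throughout, $D$ is even and large, $0\le t\le n$, and

$$\tau=1+t,\qquad M=\lceil(\ln n)^2\rceil,\qquad N=\lceil n/2\rceil+M,\qquad T=\lfloor n/100\rfloor .$$

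The letter $\eta$ denotes any *negligible* scalar, vector or function, meaning one of norm $O(n^{-r})$ for every $r$. Examples are $2^{-cM}$ and $D^{-c}$. All bounds are uniform in $t$, $L$, the phase $\varphi$ and the states involved. Norms of functions refer to uniform probability measures.

### A. The baker's transformation

The map is $\mathcal B(q,p)=(2q-s,(p+s)/2)$ with $s=\lfloor2q\rfloor$. A sequence of binary digits $s_j$ gives the orbit $z_j=(q_j,p_j)$, where

$$q_j=\sum_{i\ge0}s_{j+i}2^{-i-1},\qquad p_j=\sum_{i\ge1}s_{j-i}2^{-i}.$$

For a given quasienergy $\varphi$ we carry along the phase

$$\theta_{j+1}=\theta_j+\pi D\,s_jp_j-\varphi\pmod{2\pi}.\tag{1}$$

Thus two digits at distance $d$ are coupled with strength $\pi D2^{-d}$.

The word $w_j=(s_{j-N},\dots,s_{j+N-1})$ labels the dyadic square of side $2^{-N}$ containing $z_j$. We call this square a *cell*.

A point $z$ is *good* if the points $\mathcal B^lz$, $|l|\le T$, are at distance at least $D^{-1/8}$ from one another and from the lines $q,p\in\{0,\frac12,1\}$. Each of these $O(n^2)$ conditions fails on an area $O(D^{-1/8})$. For the mutual distances this holds because $(2^k-1)q$ is uniform modulo 1. On a cell each $\mathcal B^l$ is affine, with image of diameter $O(D^{-0.49})$. Hence the union $\Omega$ of the cells containing a point that is not good satisfies

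$$|\Omega|\le D^{-1/9}.\tag{2}$$

### B. The Quantum Baker Map

The QBM [12] is $B=G_D^\dagger(G_{D/2}\oplus G_{D/2})$, with $(G_D)_{jk}=D^{-1/2}e^{-2\pi i(j+1/2)(k+1/2)/D}$. Put $V=e^{-i\varphi}B$. For a Schwartz function $g$ let

$$(\Pi_Dg)_j=D^{-1/2}\sum_{\mu\in\mathbb Z}(-1)^\mu g\big(\tfrac{j+1/2}{D}+\mu\big).$$

The squeezed and ordinary coherent states are $|z;a\rangle=\Pi_Dg_{z,a}$ and $|z\rangle=|z;0\rangle$, where

$$g_{z,a}(y)=(2D)^{1/4}2^{-a/2}e^{-\pi D4^{-a}(y-q)^2+2\pi iDpy}.$$

With $c_l=(\cosh(l\ln2))^{-1/2}$, Gaussian integration gives

$$|\langle g_{z,a},g_{z',a'}\rangle|=c_{a-a'}\exp\Big(-\frac{\pi D\,\Delta q^2}{4^a+4^{a'}}-\frac{\pi D\,\Delta p^2}{4^{-a}+4^{-a'}}\Big).\tag{3}$$

By Poisson summation, an overlap on the torus is a sum of such plane overlaps, with phases, over the integer translates of $z'$. Integrating matrix elements first in $p$ and then in $q$ gives the exact identity

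$$D\int_{[0,1)^2}|z;a\rangle\langle z;a'|\,dz=c_{a-a'}\,\mathbb 1 .\tag{4}$$

In particular $u\mapsto\sqrt D\langle z;a|u\rangle$ is an isometry into $L^2$.

**Lemma 1.** If $z_0$ is good and $|l|\le T$, then $V^l|z_0\rangle=e^{i(\theta_l-\theta_0)}|z_l;l\rangle+O(D^{-\infty})$.

*Proof.* Poisson summation gives $(G_D\Pi_Dg)_k=\sum_\mu(-1)^\mu\hat g(k+\frac12+\mu D)$. Take $g=g_{z,a}$ with $|a|\le T$ and $z$ at least $D^{-1/8}$ from the lines above. The packet has widths $O(D^{-0.49})$, so the following steps hold up to $O(D^{-\infty})$.

The vector $\Pi_Dg$ lies in block $s$, where it equals $\Pi_{D/2}g_1$ with $g_1(y)=2^{-1/2}g((y+s)/2)$. The matrix $G_{D/2}$ produces the samples of $\hat g_1$, and their position in block $s$ shifts the frequency by $sD/2$. Therefore $B\Pi_Dg=\Pi_D(e^{i\pi Dsy}g_1)$. Finally $e^{i\pi Dsy}g_1=e^{i\pi Dsp}g_{\mathcal Bz,a+1}$. Iterate this relation forwards or backwards. ∎

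## III. Basis construction

### A. Periodic orbit modes and scar functions

An orbit of period $L$ has $L$ Bohr–Sommerfeld phases $\varepsilon$, the solutions of $L\varepsilon\equiv\pi D\sum_js_jp_j \pmod{2\pi}$. The corresponding POM and scar function are, up to normalization,

$$|\phi\rangle=\sum_{j=0}^{L-1}e^{i\sum_{l<j}(\pi Ds_lp_l-\varepsilon)}|z_j\rangle,\qquad|\Phi\rangle=\sum_{l\in\mathbb Z}e^{-i\varepsilon l-l^2/2t^2}B^l|\phi\rangle,\tag{5}$$

with $\Phi=\phi$ at $t=0$.

These are the states of [1]. The coherent state used there is $e^{-i\pi Dqp}|z\rangle$, up to an exponentially small correction of its norm. The action used there, $S_j=s_j(q_j/2+p_j/4+1/4)$, satisfies

$$2\pi DS_j-\pi D(q_{j+1}p_{j+1}-q_jp_j)\equiv\pi Ds_jp_j\pmod{2\pi}.$$

A repeated word gives either zero or a multiple of a POM of its primitive orbit. We do not symmetrize. Each state (5) is a combination of at most four symmetrized ones.

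For a periodic function $F$, let $F(V)$ be the operator obtained by substituting $V$ for $e^{ix}$. The normalized filter is $P=f(V)$, where $f(x)\propto\sum_le^{ilx-l^2/2t^2}$ and $f(0)=1$. By Poisson summation, for $|x|\le\pi$,

$$e^{-t^2x^2/2}\le f(x)\le\min(1,Ce^{-t^2x^2/2}),\qquad|f'|\le C\tau .\tag{6}$$

We also need the envelope $H(x)=\sum_lc_le^{ilx}$, which is real analytic. It is strictly positive, because the Fourier transform of $(\cosh y)^{-1/2}$ is a positive multiple of $|\Gamma(\frac14+\frac{i\xi}2)|^2$.

### B. Cells and phases

Let $q_w$ be the left edge of the cell $w=w_j$. By (1), $\theta_{j+N}-\theta_j$ equals $2\pi Dp_jq_w$ plus a function of $w$. The vector $e^{-i(\theta_{j+N}-\theta_j)}|z_j\rangle$ therefore has gradient $O(\sqrt D)$ inside the cell, and varies there by $O(2^{-M})$. Let $|w\rangle$ be its value at the lower left corner.

Fix a reference time $j_0$. Define a truncated phase by $\vartheta_{j_0}=\theta_{j_0+N}$ and

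$$\vartheta_{j+1}=\vartheta_j+\pi Ds_{j+N}\sum_{i=1}^{2N}2^{-i}s_{j+N-i}-\varphi .$$

The truncation costs at most $\pi4^{-M}$ per step. Hence, for $|j-j_0|=O(n)$,

$$e^{i\theta_j}|z_j\rangle=e^{i\vartheta_j}|w_j\rangle+\eta .\tag{7}$$

Angle brackets $\langle\cdot\rangle_w$ denote the average over cells.

**Lemma 2.** For each cell let $v_w$ be a combination of two coherent states of that cell, with coefficients of modulus at most 1 and $\|v_w\|\le\delta\le3$. Then

$$D\big\langle|\langle v_w|u\rangle|^2\big\rangle_w\le C\delta\|u\|^2,\qquad\big\|\sqrt D\langle h(w)v_w\rangle_w\big\|\le C\sqrt\delta\,\|h\|_2 .$$

*Proof.* For cells at torus distance $r$, (3) bounds the Gram entry by $\min(\delta^2,Ce^{-cDr^2})\le C\delta e^{-cDr^2/2}$. The average of this over one cell index is $O(\delta/D)$. Schur's test gives both inequalities, which are dual. ∎

The lemma applies to the error in (7), on choosing the worst error in each cell for a given $u$.

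Define the amplitude $\tilde u(w)=\sqrt D\langle w|u\rangle$. Its modulus differs from $\sqrt D|\langle z|u\rangle|$ by $\eta\|u\|$ in $L^2$, so $\|\tilde u\|_2=(1+\eta)\|u\|$. Call $u$ *regular* if

$$\|\tilde u\,1_\Omega\|_2^2\le D^{-1/20}\|u\|^2 .$$

By (2), the quadratic form on the left has trace $O(D^{8/9})$. Consequently **any orthonormal basis has at most $D^{19/20}$ vectors that are not regular.** For the same reason, the regular vectors include a subspace of codimension at most $D^{19/20}$.

In the *free ensemble*, with expectation $\mathbb E_0$, the digits are independent and fair, and $\vartheta_{j_0}$ is uniform and independent of them. Then $(w_j,\vartheta_j)$ is a stationary Markov chain with uniform law. Its transition operator $\mathcal U$ and the adjoint $\mathcal U^*$ are contractions in every $L^p$. They preserve each *harmonic*, that is, each space of functions $e^{ik\vartheta}h(w)$.

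**Lemma 3.** For $1\le|k|\le n$ and $l\ge3M$, the operators $\mathcal U^l$ and $\mathcal U^{*l}$ have negligible norm on the $k$th harmonic, in $L^2$ and in $L^4$.

The proof is in Appendix A. For a function $h$ on cells define

$$h_l(w)=\mathbb E_0\big[e^{i(\vartheta_l-\vartheta_0)}h(w_0)\,\big|\,w_l=w\big],\qquad\mathcal Gh=\sqrt D\sum_{|l|\le3M}\big\langle h_l(w)|w\rangle\big\rangle_w .$$

Lemma 2 gives $\|\mathcal Gh\|\le CM\|h\|_2$.

**Lemma 4.** $\|\mathcal G\tilde u-H(V)u\|\le\eta\|u\|+CM\|\tilde u1_\Omega\|_2$.

*Proof.* By (7), Lemma 2 and the Cauchy–Schwarz inequality, the $l$th term of $\mathcal G\tilde u$ is, up to $\eta\|u\|$,

$$D\int e^{i(\theta_l-\theta_0)}\langle z_0|u\rangle\,|z_l\rangle\,dz_0 .$$

By Lemma 1, the functions $\sqrt De^{i(\theta_l-\theta_0)}\langle z_0|u\rangle$ and $\sqrt D\langle z_l;l|V^lu\rangle$ of $z_0$ agree outside $\Omega$, up to $O(D^{-\infty})\|u\|$. Both have norm $\|u\|$, so their norms on $\Omega$ also agree up to $\eta\|u\|$.

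Replacing the first function by the second thus costs at most $2\|\tilde u1_\Omega\|_2+\eta\|u\|$. By (4) the result is $c_lV^lu$. Sum over $l$ and use $\sum_{|l|>3M}c_l=\eta$. ∎

### C. Biased orbits

We now bias the digits towards a prescribed function $h$. Two types are allowed.

- **Type I:** $\|h\|_\infty\le1$. Put $m=\lfloor n/7M\rfloor$ and $\rho=1+\mathrm{Re}(e^{-i\vartheta}h)$.
- **Type II:** $\|h\|_1\le1$ and $\|h\|_2\le n^{O(1)}$. Put $m=1$ and $\rho=1-\|h\|_1+|h|+\mathrm{Re}(e^{-i\vartheta}h)$.

In both cases $\rho$ is a probability density. With the marked times $j_r=j_0+7Mr$, define the Riesz product

$$R=\prod_{r=0}^{m-1}\rho(w_{j_r},\vartheta_{j_r}).$$

It satisfies $0\le R\le D^2$. For fixed digits it is a trigonometric polynomial in $\vartheta_{j_0}$ of degree at most $n$.

**Lemma 5.** We have $\mathbb E_0R=1+\eta$. If $J$ is an interval of $O(n)$ times containing $[j_0-3M,j_{m-1}+3M]$, then

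$$\mathbb E_0\Big[R\sum_{j\in J}e^{i\theta_j}|z_j\rangle\Big]=\frac m{2\sqrt D}\,(\mathcal Gh+\eta).$$

For type I, each $w_j$ has density $1+\eta$ in $L^2$ under the weight $R$.

*Proof.* Consider type I. Condition the product of the last $r$ factors on the state of the chain at the preceding marked time. The resulting functions satisfy $\Psi_0=1$ and $\Psi_{r+1}=\mathcal U^{7M}(\rho\Psi_r)$.

Let $x_r$ be the $L^4$ distance of the zeroth harmonic of $\Psi_r$ from 1. Let $y_r$ be the $L^4$ norm of the sum of its other harmonics. Since $\rho-1$ has only the harmonics $\pm1$ and $|\rho-1|\le1$, Lemma 3 gives

$$x_{r+1}\le x_r+y_r,\qquad y_{r+1}\le\eta\,(1+x_r+y_r).$$

Hence $\Psi_r=1+\eta$ in $L^4$ for all $r\le m$. The same holds when we condition at any time at least $3M$ before those factors. Using $\mathcal U^*$, it also holds for the first $r$ factors, conditioned at any time at least $3M$ after them.

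Given $j$, let $j_r$ be a nearest marked time and put $l=j-j_r$. All other marked times are at least $3M$ from $j$. By the Markov property and Hölder's inequality, the density of $(w_j,\vartheta_j)$ under $R$ is

$$1+\mathrm{Re}(e^{-i\vartheta}h_l(w))+\eta\quad\text{in }L^2 .$$

This gives the statements on the normalization and on $w_j$. For type II the density has the same harmonics $\pm1$ exactly, and its $L^2$ norm is $n^{O(1)}$.

In both cases, (7) and Lemma 2 give

$$\mathbb E_0\big[Re^{i\theta_j}|z_j\rangle\big]=\tfrac12\big\langle h_l(w)|w\rangle\big\rangle_w+\eta D^{-1/2}.$$

For $|l|\ge3M$ we have $\|h_l\|_2=\eta$ by Lemma 3. Summing over $j$ proves the formula. ∎

### D. Closing the orbits

Next we turn biased segments into periodic orbits with the correct quantized phase. Let $b=\lceil10^4n\rceil$.

**Lemma 6.** Fix an initial phase and all digits outside an interval of $b$ later times. Draw the digits in the interval uniformly. At any time after the interval, $\theta_j$ has discrepancy $O(D^{-20})$ on the circle.

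The proof is in Appendix A.

A *half block* is a word of length $16b$, divided into the intervals $I_r=[rb,(r+1)b)$, $0\le r\le15$. It has zeros in $I_0$ and $I_{15}$. Extended by zeros, it is an orbit homoclinic to the fixed point. Give it an entrance phase $\theta_0$, take $j_0=8b$, and put

$$W=\pi D^4\cdot1\big\{|\theta_{16b}-\theta_0-\pi|\le D^{-4}\ \text{mod }2\pi\big\}.$$

A *block* is a half with $\theta_0=0$ followed by a half with $\theta_0=\pi$. Its length is $L_0=32b$.

The two halves share their digits in $I_1,I_2,I_{13},I_{14}$, which are drawn uniformly. Given these, the remaining digits of the two halves are drawn independently, each with probability proportional to $RW$. Define

$$X=\sum_{\text{both halves}}\ \sum_{2b\le j\le14b}e^{i\theta_j}|z_j\rangle,\qquad\|X\|\le Cn .$$

**Lemma 7.**

(a) $\mathbb EX=mD^{-1/2}(\mathcal Gh+\eta)$.

(b) For type I and $2b-T\le j\le14b+T$, the cell $w_j$ of either half has density $1+\eta$ in $L^2$.

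(c) Concatenate any $Q\le Dn^4$ blocks, possibly drawn for different $h$. The resulting periodic orbit has a Bohr–Sommerfeld phase $\varphi+O(D^{-4})$. The vector $P\sum_iX_i$ is within $O(n^2Q^2D^{-4})$ of a multiple of the corresponding scar function.

*Proof.* A digit at distance at least $b$ from a time $j$ affects $|z_j\rangle$ and the increment (1) only by $O(D^{-100})$. We use this repeatedly.

Choose $I\in\{I_3,I_6\}$ and $I'\in\{I_9,I_{12}\}$, and fix all other digits. The weight $R$ does not depend on the digits in $I'$. It depends on those in $I$ only through $\vartheta_{8b}$.

Koksma's inequality [13] bounds the error of an average by the discrepancy times the total variation. By Lemma 6, averaging over $I'$ therefore replaces $W$ by $1+O(D^{-16})$. Averaging next over $I$ replaces $\vartheta_{8b}$ by a uniform phase, with total error $O(D^{-10})$.

In particular, the normalizing constant is $\mathbb E_0R+O(D^{-10})$, whatever the shared digits and $\theta_0$. We apply the same averaging to $e^{i\theta_j}|z_j\rangle$, and to the indicator of a value of $w_j$, in three ranges.

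1. For $5b\le j\le11b$ use $I_3$ and $I_{12}$. These digits affect the observables only through $\vartheta_{8b}$. The expectations are those of the free ensemble with the normalized weight $R$, so Lemma 5 applies.
2. For $2b-T\le j<5b$ use $I_6$ and $I_9$. The observables do not involve these digits or the digits near $8b$, so the weight drops out. The cell $w_j$ is uniform up to a negligible error. The mean of $e^{i\theta_j}|z_j\rangle$ is $e^{i\theta_0}$ times a vector independent of $\theta_0$, and the two halves cancel up to $O(D^{-10})$.
3. For $11b<j\le14b+T$ write $\theta_j=\theta_0+\pi-(\theta_{16b}-\theta_j)+O(D^{-4})$, which holds where $W\ne0$. Use $I_6$ and $I_9$ again. The conclusions are those of case 2, with error $O(D^{-4})$.

This proves (a) and (b).

For (c), consider the terms with $j<2b$ or $j>14b$, which are omitted from $X$. In the two halves they have the same nearby digits and opposite phases, so they cancel up to $O(nD^{-4})$ in total.

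The zeros separate successive halves up to $O(D^{-100})$, and each half advances the phase by $\pi+O(D^{-4})$. The closed orbit thus has a total phase mismatch $O(QD^{-4})$. A shift of $\varphi$ by $O(D^{-4})$ removes it. Every term of (5) then has its intended phase up to $O(QD^{-4})$, and by (6) the filter changes by $O(\tau D^{-4})$. There are $O(nQ)$ terms, which gives (c). ∎

## IV. Analytical test of the Basis

**Theorem 1.** There is an absolute constant $C_0$ with the following property. Fix $A>0$, let $D$ be even and large enough, and take any orthonormal eigenbasis of $B$. For all but at most $D^{19/20}$ of its states $\psi$, every $0\le t\le n$ and every $L\ge C_0n$, there are scar functions $\Phi_1,\dots,\Phi_K$ of period at most $L$ and propagation time $t$, and coefficients $\alpha_i$, such that

$$\Big\|\psi-\sum_{i=1}^K\alpha_i\Phi_i\Big\|\le n^{-A},\qquad K\le(\ln n)^{18}\Big(1+\frac{D}{L(1+t)}\Big).\tag{8}$$

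One may take $C_0=4\cdot10^5$. After orthonormalizing the $\Phi_i$, the approximation has participation ratio at most $K$.

A direct sample of blocks would lose the gain when the amplitude of $\psi$ is uneven. We therefore sample in stages, and each stage removes the error of the previous one. This works because the filtered error has a nearly flat amplitude, as we show first.

### A. Fluctuations

We need a trigonometric polynomial $F=\sum_{|l|\le T}F_le^{ilx}$ with

$$\|f\,(1-HF)\|_\infty=\eta,\qquad\|F\|_\infty\le C,\qquad\max_l|F_l|+\sum_l|F_l|^2\le CM^2/\tau .\tag{9}$$

If $\tau\le M^2$, put $\chi=1$. Otherwise let $\chi$ be the indicator of $|x|\le2M^2/\tau$, convolved with a periodic Gaussian of standard deviation $M/\tau$. Then $1-\chi$ is negligible on $|x|\le M^2/\tau$, and $f$ is negligible elsewhere by (6).

The Fourier coefficients of $\chi$ are bounded by $e^{-l^2M^2/2\tau^2}$, and those of $1/H$ decay exponentially. Since $\tau\le n+1$, truncating the Fourier series of $\chi/H$ at degree $T$ makes a negligible uniform error. This truncation is $F$. Its coefficient bounds follow from $\int\chi\le CM^2/\tau$.

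**Lemma 8.** Let $h$ be of type I and $Q\ge D/(n\tau)$. There are $Q$ blocks such that $\xi=\sum_{i=1}^Q(X_i-\mathbb EX)$ has $\|\xi\|\le Cn\sqrt Q$, and the amplitude of $F(V)\xi$ is $h'+h''$ with

$$\|h'\|_\infty\le M^3\sqrt{Qn/\tau},\qquad h'1_\Omega=0,\qquad\|h''\|_2\le\eta\sqrt Q .$$

*Proof.* Draw the blocks independently. For one block, consider the event that some $w_j$ in Lemma 7(b) falls where its density exceeds 2. This event has negligible probability. Let $X'$ equal zero on the event and $X$ otherwise. The corresponding sum $\xi'$ satisfies $\mathbb E\|\xi-\xi'\|^2\le\eta Q$. Restricted to the complement of the event, each $w_j$ has density at most 2.

Put $Y(w)=\sqrt D\langle w|F(V)X'\rangle$. The Cauchy–Schwarz inequality and Lemma 2 give $\mathbb E|Y(w)|^2\le Cn^2$ for every cell. By (2), the cells in $\Omega$ thus contribute $\eta Q$ to the expected squared norm of the amplitude of $F(V)\xi'$.

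Now let $w$ lie outside $\Omega$, with corner $z$. By Lemma 1,

$$|\langle w|F(V)|z_j\rangle|\le\sum_{|l|\le T}|F_l|\,\big|\langle\mathcal B^{-l}z;-l|z_j\rangle\big|+O(D^{-\infty}).$$

A term is $O(D^{-\infty})$ unless $z_j$ is within $D^{-1/3}$ of $\mathcal B^{-l}z$. In that case the two orbits follow the same branches for these $|l|$ steps, and $z_{j+l}$ is within $D^{-0.32}$ of $z$. Call such a time $k=j+l$ a *passage*.

Since $z$ is good, distinct passages are more than $T$ apart. A half block therefore has $O(1)$ of them. Grouping the terms by passage and using (3),

$$|Y(w)|\le\sqrt D\sum_{\text{passages }k}G(z_k-z)+O(D^{-\infty}),$$

$$G(\Delta)=\sum_{|l|\le T}|F_l|\,c_l\exp\Big(-\frac{\pi D\Delta q^2}{1+4^l}-\frac{\pi D\Delta p^2}{1+4^{-l}}\Big).$$

As $\sum c_l<\infty$, (9) gives $|Y(w)|\le C\sqrt DM^2/\tau$.

Apart from the coefficients $|F_l|$, the product of the $l$th and $l'$th terms of $G$ has integral $O(2^{-|l-l'|/2}/D)$. This remains true if each term is replaced by its supremum over cells, because a cell is narrower than each Gaussian. There are $O(n)$ possible times $k$ and $O(1)$ passages, so

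$$\mathbb E|Y(w)|^2\le Cn\sum_{l,l'}|F_l||F_{l'}|2^{-|l-l'|/2}\le CnM^2/\tau .$$

Let $\zeta=M^2\sqrt{Qn/\tau}$. The amplitude of $F(V)\xi'$ at $w$ is a sum of independent centered variables of total variance at most $C\zeta^2$. Each is bounded by $C\zeta$, because $Q\ge D/(n\tau)$. By Bernstein's inequality, the sum exceeds $y\zeta$ in modulus with probability at most $4e^{-cy}$ for $y\ge1$. Its second moment on the event that it exceeds $M\zeta$ is therefore at most $\eta Q$.

Let $h'$ be this amplitude on the cells outside $\Omega$ where its modulus is at most $M\zeta$, and zero elsewhere. Let $h''$ be the remainder of the amplitude of $F(V)\xi$. We have shown that $\mathbb E\|h''\|_2^2\le\eta Q$. Also $\mathbb E\|\xi\|^2\le Cn^2Q$. Markov's inequality gives a realization satisfying both bounds. ∎

### B. Scar function expansion

We prove a slightly more general statement.

**Proposition 9.** For every $\varphi$ and every regular $u$ with $\|u\|\le1$, the vector $PH(V)u$ is within $O(n^{-A-1})$ of the span of $K$ scar functions as in (8).

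*Proof.* Put $Q=\lceil256M^8D/(n\tau)\rceil$. Lemma 4 gives $PH(V)u=P\mathcal G\tilde u+\eta$.

*Large amplitudes.* Let $\sigma_0=n^{A+3}$ and $h^{>}=\tilde u\,1\{|\tilde u|>\sigma_0\}$. Then $\|h^{>}\|_1\le2/\sigma_0$, so $\sigma_0h^{>}/2$ is of type II. Draw $Q$ independent blocks for it, and put $\gamma=2\sqrt D/(\sigma_0Q)$.

By Lemma 7(a), $\gamma\sum X_i$ has mean $\mathcal Gh^{>}+\eta$. Its root mean square fluctuation is at most $C\gamma n\sqrt Q=O(n^2/\sigma_0)$. Some realization therefore approximates $\mathcal Gh^{>}$ within $O(n^{-A-1})$. What remains is $P\mathcal Gh$ with $\|h\|_\infty\le\sigma_0$.

*One stage.* Suppose that $\|h\|_\infty\le\sigma\le\sigma_0$. Apply Lemma 8 to $h/\sigma$, and put $\gamma=\sigma\sqrt D/(mQ)$. Note that $\gamma\sqrt Q\le n^{O(1)}$. Lemma 7(a) gives

$$P\mathcal Gh=\gamma P\sum_iX_i-\gamma P\xi+\eta .$$

Let $u'=-\gamma F(V)\xi$. Its norm is $n^{O(1)}$, and its amplitude is $-\gamma h'+\eta$, which is negligible on $\Omega$. By (9) and Lemma 4,

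$$-\gamma P\xi=PH(V)u'+\eta=P\mathcal G(-\gamma h')+\eta .$$

Since $m\ge n/8M$,

$$\|\gamma h'\|_\infty\le8\sigma M^4\sqrt{\frac D{Qn\tau}}\le\frac\sigma2 .$$

Thus $Q$ further blocks reduce the problem to the same one with $\sigma$ halved.

*Counting.* After $O_A(\ln n)$ stages we have $\sigma\le n^{-A-2}$. The remaining term then has norm at most $CM\sigma=O(n^{-A-1})$.

Within each stage, join the blocks into orbits of at most $\lfloor L/L_0\rfloor$ blocks. By Lemma 7(c), each orbit supplies one scar function, and the total error is negligible. A stage uses at most

$$1+\frac{2QL_0}L\le1+\frac{CM^8D}{L\tau}$$

orbits. Multiplying by the number of stages gives (8). ∎

*Proof of Theorem 1.* Let $\psi$ be a regular eigenstate and $\varphi$ its eigenphase. Then $V\psi=\psi$, so $PH(V)u=\psi$ for $u=\psi/H(0)$. Since $H(0)>1$, Proposition 9 applies. ∎

### C. Optimality

Fix $t$. Averaging over $\varphi$ shows that some arc $[\varphi-1/\tau,\varphi+1/\tau]$ contains at least $D/(\pi\tau)$ eigenphases. On the span of the corresponding eigenstates, $PH(V)$ is bounded below by a constant, by (6).

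Intersect this span with the subspace of regular vectors from section III B, and apply $PH(V)$. We obtain a subspace $\mathcal E$ of dimension $d\ge D/4\tau$. By Proposition 9, *all* its unit vectors satisfy (8).

**Proposition 10.** If every unit vector of $\mathcal E$ is within $1/2$ of the span of $K$ scar functions of period at most $L$ and time $t$, then $K\ge c\,(1+D/(L\tau))$.

*Proof.* Clearly $K\ge1$, and we may assume $K\le d/2$. There are at most $2^{L+1}$ such scar functions, and hence at most $2^{(L+1)K}$ spans.

Project one span onto $\mathcal E$, and enlarge the image to dimension $K$ if necessary. The squared projection of a uniformly random unit vector of $\mathcal E$ on this subspace has the law $\mathrm{Beta}(K,d-K)$. It reaches $3/4$ with probability at most $e^{-cd}$. Covering the unit sphere therefore requires $2^{(L+1)K}e^{-cd}\ge1$. ∎

So the count in Proposition 9 is optimal up to the factor $(\ln n)^{18}$. This lower bound concerns the subspace $\mathcal E$. It does not exclude shorter expansions for individual eigenstates.

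## V. Eigenstate Approximation by Homoclinic Periodic Orbit Modes

Ref. [1] proposed modes on long, nearly homoclinic orbits as a substitute for time propagation, and tested the idea on one scar function. The blocks above show that such modes approximate the eigenstates themselves. The participation ratio of a normalized state is $PR(\phi)=(\sum_j|\langle\psi_j|\phi\rangle|^4)^{-1}$.

**Theorem 2.** Take any orthonormal eigenbasis of $B$. For all but at most $D^{19/20}$ of its states $\psi_j$, there is a single normalized POM $\phi_j$, of period at most $Dn^4$, with

$$\|\phi_j-\psi_j\|=O(n^{-1/2})$$

for a suitable global phase. This family has $\langle PR\rangle=1+O(1/\log D)$, and its span has dimension $D\,(1-O(1/\log D))$.

*Proof.* Let $\psi=\psi_j$ be regular, with eigenphase $\varphi$. The function $h=\tilde\psi/2$ is of type II. By Lemmas 4 and 7(a),

$$\mathbb EX=\frac{H(0)}{2\sqrt D}\,(\psi+\eta).$$

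Draw $Q=\lfloor Dn^4/L_0\rfloor$ independent blocks, so that $Q$ is of order $Dn^3$. For some realization, their sum differs from its mean by at most $Cn\sqrt Q$. The relative error is $O(n\sqrt{D/Q})=O(n^{-1/2})$.

By Lemma 7(c) with $t=0$, the sum is within $O(D^{-1})$ of a multiple of one POM. Normalizing gives $\phi_j$.

It follows that $|\langle\psi_j|\phi_j\rangle|^2=1-O(1/n)$, and hence $PR(\phi_j)=1+O(1/n)$. Finally, the trace of the projector on the span is at least $\sum_j|\langle\psi_j|\phi_j\rangle|^2$, which bounds its dimension. ∎

## VI. Conclusions

The ratio $t_H/t_E$ does not limit how economically scar functions describe the eigenstates of the QBM. Orbits of period $O(\log D)$ with Ehrenfest-time propagation need only $D/(\log D)^{2-o(1)}$ terms. Without propagation, $D/(\log D)^{1-o(1)}$ POMs of such periods suffice. At period $D/\log D$, which is below the Heisenberg time, the number of Ehrenfest-time scar functions falls to a power of $\log\log D$. These statements hold in every large even dimension and use no hypothesis on the spectral statistics.

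The results have three limitations.

- The orbits are selected from a set polynomially larger than that of [1], or larger still when $L\gg\log D$. The selection depends on the state, so the theorems concern representation and do not replace diagonalization.
- The constants are far too large to give information at the dimensions used in numerical work.
- At most $D^{19/20}$ eigenstates are left out. They are those with appreciable weight near the discontinuities, their short-time images, or very short orbits.

## Appendix A: Phase sums

We use the large sieve inequality [14]. If the points $x_\alpha$ are $\delta$-separated modulo 1, then

$$\sum_\alpha\Big|\sum_{0\le\beta<Q}a_\beta e^{2\pi ix_\alpha\beta}\Big|^2\le(Q+\delta^{-1})\sum_\beta|a_\beta|^2 .$$

Take two groups of $S$ consecutive digits, starting at the times $i$ and $i+d$ with $d\ge S$. Encode them by the integers

$$\alpha=\sum_{r=0}^{S-1}2^rs_{i+r},\qquad\beta=\sum_{r=0}^{S-1}2^{S-1-r}s_{i+d+r}.$$

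By (1), their mutual couplings contribute $2\pi\kappa\alpha\beta$ to $k\theta$, where $\kappa=kD2^{-d-S}$. If $0<|\kappa|2^S\le1$, the points $\kappa\alpha$ are $|\kappa|$-separated. Therefore

$$\big\|\big(2^{-S}e^{2\pi i\kappa\alpha\beta}\big)_{\alpha,\beta}\big\|^2\le2^{-S}+4^{-S}/|\kappa| .\tag{A-1}$$

Phases depending only on $\alpha$ or only on $\beta$ do not change this norm.

*Proof of Lemma 3.* Take $S=3M$ and $d=2N$. In $S$ steps the chain discards the oldest digits $\alpha$, keeps a middle word, and draws new digits $\beta$. For a fixed middle word, $\mathcal U^S$ acts on the $k$th harmonic as a $2^S\times2^S$ matrix.

Restore the couplings between $\alpha$ and $\beta$ that the truncation omitted. This changes the phase of each entry by at most $\pi|k|S4^{-M}$, and so changes the norm negligibly. The matrix is now the one in (A-1), up to row and column phases.

Here $|\kappa|2^S\le|k|4^{-M}\le1$ and $4^N\le4D4^M$. The right side of (A-1) is thus at most $5\cdot2^{-M}$. This proves the $L^2$ bound for $\mathcal U^S$ and its adjoint. Interpolation with the bound 1 in $L^\infty$ gives the $L^4$ bound, and further steps are contractions. ∎

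*Proof of Lemma 6.* Fix $1\le k\le D^{20}$, and take $S=\lfloor n/2\rfloor$ and $d=\lceil\log_2(kD)\rceil$. Then $\frac12<\kappa2^S\le1$. By (A-1), averaging over one pair of groups gives a factor $O(D^{-1/4})$, whatever the phases depending on each group separately.

A pair occupies at most $22n$ times. The interval therefore has room for 100 pairs, separated by gaps of at least $50n$. Fix all the remaining digits. The couplings between different pairs contribute $O(kD2^{-50n})=O(D^{-29})$ to $k\theta_j$. Once they are dropped, the average factorizes over the pairs, and

$$|\mathbb Ee^{ik\theta_j}|=O(D^{-25}).$$

The Erdős–Turán inequality [13] bounds the discrepancy by

$$C\Big(D^{-20}+\sum_{k\le D^{20}}\frac{|\mathbb Ee^{ik\theta_j}|}k\Big)=O(D^{-20}).\qquad∎$$
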